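\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\RHom}{R\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Bl}{Bl}
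\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{The Fano visitor problem for orbifolds and in families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the derived category of every smooth complex projective variety $X$ of dimension $n\leq 5$ embeds in the derived category of a smooth orbifold with coarse moduli space $\PP^{n+1}$. Thus all these varieties have orbifold Fano hosts, and so do the Hilbert schemes of points of all surfaces. The orbifold is ramified along a linear section of the dual variety of $X$, and it deforms with $X$. We then show that hosts with ample anticanonical class cannot always do this: Bondal's Fano visitor problem has a negative answer over the dual numbers, already for surfaces. Finally, we give a cohomological obstruction to reaching a Fano variety from $\Bl_X\PP^N$ by standard flips. It excludes, for every adjoint embedding, all abelian varieties of dimension at least two and all surfaces of degree at least six in $\PP^3$.
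\end{abstract}

\section{Introduction}

We work over $\CC$. A smooth projective variety $X$ is a \emph{Fano visitor} if $D^b(X)$ admits a fully faithful functor to $D^b(Y)$ for some Fano manifold $Y$, called a \emph{host}. Bondal asked whether this is always the case (see \cite{BBF}). The answer is known to be positive for particular classes, among them complete intersections \cite{KKLL}, curves \cite{FK,Nar}, general Enriques surfaces \cite{Kuz}, and K3 surfaces of Picard number one and genus $g\not\equiv 3 \bmod 4$ \cite{Ara}.

Kiem and Lee \cite{KL} extended the problem to stacks. They ask which categories embed in the derived category of a smooth Deligne--Mumford stack whose coarse moduli space is Fano, and in \cite[Section~2]{KL} they call such a stack an \emph{orbifold Fano host}. They also ask the question for the narrower class of these stacks that have trivial inertia in codimension at most one. We call the latter \emph{strict Fano orbifolds}. For them, the anticanonical class of the stack itself is ample. Our main result concerns the wider class, and it assumes nothing about $X$ except a bound on its dimension.

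\begin{thmx}\label{A}
Let $X$ be a smooth projective variety of dimension $n\leq 5$. There exist a smooth proper Deligne--Mumford stack $\cY$, with trivial generic stabilizer and coarse moduli space $\PP^{n+1}$, and a fully faithful Fourier--Mukai functor
$$D^b(X)\hookrightarrow D^b(\cY).$$
In particular, $X$ has an orbifold Fano host.
\end{thmx}

The proof runs as follows. Let $S\simeq\PP^{n+1}$ be a general linear subsystem of a sufficiently ample linear system on $X$, and let $\Delta\subset S$ be the locus of singular divisors. We establish three facts.
\begin{enumerate}[i)]
\item The normalization $\tX$ of $\Delta$ is smooth and has a birational morphism to $X$.
\item The pair $(S,\Delta)$ is locally the quotient of a vector space by a Weyl group, together with its branch divisor. The local quotient stacks glue to an orbifold $\pi:\cY\to S$.
\item The cokernel of $d\pi:T_\cY\to\pi^*T_S$ is a module over $\cO_{\tX}$, and it is the kernel of a fully faithful functor $D^b(\tX)\to D^b(\cY)$.
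\end{enumerate}
The bound on $n$ is needed for ii), because non-simple singularities occur in codimension seven in a linear system. Theorem \ref{A} also has consequences in higher dimension.

\begin{corollary}\label{hilb}
For every smooth projective surface $X$ and every $d\geq1$, the Hilbert scheme $\Hilb^dX$ has an orbifold Fano host with coarse moduli space $\Sym^d\PP^3$.
\end{corollary}

The stack $\cY$ has inertia along $\Delta$, so it is not a strict Fano orbifold. Our second result shows that no construction which follows the deformations of $X$ can avoid this. Let $R$ be a local Artin $\CC$-algebra and $X_R$ a deformation of $X$ over $R$. A \emph{host of $X_R$} consists of a deformation $Y_R$ of a smooth proper Deligne--Mumford stack $Y$, and a perfect complex on $X_R\times_RY_R$ whose restriction to $X\times Y$ is the kernel of a fully faithful functor $D^b(X)\to D^b(Y)$.

\begin{thmx}\label{B}
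\begin{enumerate}[i)]
\item If $\dim X\leq5$, every projective deformation $X_R$ of $X$ has a host whose closed fiber is a stack as in Theorem \ref{A}.
\item There are a smooth projective surface with very ample canonical bundle and a deformation of it over $\CC[\epsilon]/(\epsilon^2)$ which has no host whose closed fiber is a Fano manifold, a weak Fano manifold, or a strict Fano orbifold.
\end{enumerate}
\end{thmx}

The hosts of curves and of K3 surfaces found in \cite{Tha,TT,Ara} arise from one procedure. Take an ample line bundle $\Lambda$ such that $\omega_X\otimes\Lambda$ is very ample, embed $X$ in $\PP^N$ by the complete linear system, and pass from $M_1=\Bl_X\PP^N$ to a Fano model by standard flips. The expectation stated in \cite[Section~1]{Ara} is that this can be done for every $X$ once $\Lambda$ is positive enough. This turns out to be false.

\begin{thmx}\label{C}
Suppose that $M_1$ is connected to a Fano manifold by a sequence of small, possibly twisted, standard flips. Then
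$$H^i(X,T_X)\simeq H^{i+1}(X,\cO_X)\qquad\text{for all } i\geq2.$$
In particular, if $n\geq2$ and $X$ is an abelian variety of dimension $n$, or a smooth hypersurface of degree at least $n+4$ in $\PP^{n+1}$, then no such sequence exists for any $\Lambda$.
\end{thmx}

We stress what is not proved here. Bondal's original question, for a single variety and a Fano manifold as host, remains open, and so does its analogue for strict Fano orbifolds. Theorem \ref{A} says nothing about arbitrary varieties of dimension at least six. Theorem \ref{C} does not decide Tevelev's weaker conjecture that $M_1$ is log Fano \cite[Conjecture~1]{Ara}.

\subsection{Relation to previous work}
Kiem and Lee \cite{KL} found orbifold Fano hosts for a number of families, including weighted complete intersections, Jacobians, general Enriques surfaces and certain Kummer, bielliptic and Godeaux surfaces. As far as we know, no earlier result covers all surfaces. When $\Delta$ is smooth, $\cY$ is a root stack and the embedding of $D^b(\Delta)$ is due to Ishii and Ueda \cite{IU}. For linear actions of Weyl groups, Polishchuk and Van den Bergh \cite{PV} constructed semiorthogonal decompositions by Springer theory. In type $A$, one of their components is the derived category of the normalized discriminant. Buchweitz, Faber and Ingalls \cite{BFI} used Solomon's theorem to locate the Jacobian ideal of the discriminant in their McKay correspondence for reflection groups. Section \ref{functor} gives a direct and global argument close to these two works. Proposition \ref{lifting} is in the spirit of \cite{Toda,BOR}, and the obstructed surface in Theorem \ref{B} is supplied by Vakil \cite{Vak}.

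\subsection{Organization}
In Section \ref{systems} we describe the discriminant of a general linear system. The stack $\cY$ is constructed in Section \ref{orbifold}, and the functor in Section \ref{functor}. Section \ref{proofA} contains the proofs of Theorem \ref{A} and Corollary \ref{hilb}, with some examples. Theorem \ref{B} is proved in Section \ref{families}, and Theorem \ref{C} in Section \ref{flips}.

\section{Simple singularities in a linear system}\label{systems}

Call a hypersurface singularity \emph{good} if it is of type $A_1,\dots,A_6$, $D_4$, $D_5$, $D_6$ or $E_6$. These are the simple singularities with Milnor number $\mu\leq6$. They are determined by their $7$-jets, and their Tjurina number equals $\mu$. We use two classical facts.

\begin{theorem}[{\cite{Arn,Bri}; see also \cite[\S15]{AGV}}]\label{arnold}
\begin{enumerate}[a)]
\item Consider the space of $7$-jets of functions of $n$ variables with vanishing constant and linear terms. The jets of a given good type with Milnor number $\mu$ have codimension $\mu-1$. The jets that are not good have codimension at least $6$.
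\item Let $\mathfrak h$ be the reflection representation of the Weyl group $G$ with the same type as a given simple singularity. The base of the miniversal deformation of the singularity, with its discriminant, is isomorphic to the germ at $0$ of $\mathfrak h/G$, with the image of the reflection hyperplanes.
\end{enumerate}
\end{theorem}

Fix a smooth projective variety $X$ of dimension $1\leq n\leq5$. Let $L$ be a line bundle such that
\begin{equation}\label{jets}
H:=H^0(X,L)\longrightarrow\bigoplus_{i=1}^r L/\mathfrak m_{x_i}^8L
\end{equation}
is surjective for any $r\leq7$ distinct points $x_i$. Every sufficiently high power of an ample line bundle has this property. Let $\PP(H)$ be the space of lines in $H$, and let $X_s$ be the divisor of $s\in\PP(H)$. We write $T^1_s$ for the space of sections of $L$ on the subscheme $\{s=ds=0\}$ of $X$. When $X_s$ has isolated singularities, $T^1_s$ is the sum of their spaces of first order deformations. Put $\mu(s)=\dim T^1_s$.

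\begin{lemma}\label{general}
Let $W\subset H$ be a general subspace of dimension $n+2$, and let $S=\PP(W)$.
\begin{enumerate}[i)]
\item For every $s\in S$, all singularities of $X_s$ are good. The locus where $\mu(s)\geq2$ has codimension at least $2$ in $S$.
\item For every $s\in S$, the restriction map $W\to T^1_s$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\leq\mu\leq6$, let $\Sigma_\mu\subset\PP(H)$ be the set of $s$ with only good singularities and with $\mu(s)=\mu$. Let $\Sigma_7$ be the set of all other singular divisors. These sets are constructible, and we claim that $\Sigma_\mu$ has codimension at least $\mu$ for $1\le\mu\leq7$.

By \eqref{jets} and Theorem \ref{arnold} a), prescribing good singularities with Milnor numbers $\mu_1,\dots,\mu_r$ at $r\leq7$ fixed points imposes $\sum(n+\mu_i)$ conditions. Letting the points move, we get a set of codimension at least $\sum\mu_i$. In the same way, the divisors with a singularity that is not good have codimension at least $7$. A member of $\Sigma_7$ either has such a singularity, or has $r\leq7$ good singular points with $\sum\mu_i\geq7$. This proves the claim.

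Since $\dim S=n+1\leq6$, a general $S$ misses $\Sigma_\mu$ for $\mu>n+1$, including $\Sigma_7$. It meets the other $\Sigma_\mu$ in codimension at least $\mu$. This gives i).

Let $s\in\Sigma_\mu$ with $\mu\leq n+1$. By \eqref{jets}, the map $H/\CC s\to T^1_s$ is surjective. The subspaces of dimension $n+1$ of $H/\CC s$ which do not surject onto $T^1_s$ have codimension at least $n+2-\mu$ in their Grassmannian. Hence, in the variety of pairs $(s,W)$ with $s\in\PP(W)$, the pairs violating ii) with $s\in\Sigma_\mu$ have codimension at least $n+2$. The projection $(s,W)\mapsto W$ has fibers of dimension $n+1$, so a general $W$ occurs in no such pair.
\end{proof}

Let $\sigma$ be the tautological section of $\cL=L\boxtimes\cO_S(1)$ on $X\times S$. Define
$$\tX=\{\sigma=d_X\sigma=0\}\subset X\times S,$$
where $d_X$ is the differential along $X$. Denote the projections by $\rho:\tX\to X$ and $\nu:\tX\to S$, and put $\Delta=\nu(\tX)$ with its reduced structure.

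\begin{proposition}\label{disc}
For general $W$ the following hold.
\begin{enumerate}[i)]
\item $\tX$ is smooth and irreducible of dimension $n$, and $\rho$ is birational.
\item $\nu:\tX\to\Delta$ is the normalization of the hypersurface $\Delta$.
\item The sheaf $N=\nu_*(\cL|_{\tX})$ admits a surjection $\kappa:T_S\to N$. At a general point of $\Delta$, the map $\kappa$ is the projection onto the normal bundle of $\Delta$.
\item Every $s\in S$ has an \'etale neighborhood $U\to S$ with an \'etale map $U\to V/G$, such that the preimages in $U$ of $\Delta$ and of the branch divisor of $V\to V/G$ coincide. Here $G$ is a product of Weyl groups, acting as a reflection group on a vector space $V$.
\end{enumerate}
\end{proposition}

\begin{proof}
The analogue of $\tX$ in $X\times\PP(H)$ is a projective bundle over $X$ of codimension $n+1$. By Bertini's theorem, $\tX$ is smooth of pure dimension $n$. The fiber of $\rho$ over $x$ is the projectivized kernel of $W\to L/\mathfrak m_x^2L$. It is a linear space, and it is nonempty since $n+2>n+1$. So $\tX$ is connected, hence irreducible, and the general fiber of $\rho$ is a point. This proves i).

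The fiber $\nu^{-1}(s)$ is the scheme $\{s=ds=0\}$, of length $\mu(s)$. By Lemma \ref{general} i), the map $\nu$ is finite and birational onto $\Delta$. This proves ii).

Along $\tX$, the differential of $\sigma$ is a well defined map $T_{X\times S}|_{\tX}\to\cL|_{\tX}$. It vanishes on $T_X$ and on $T_{\tX}$. It therefore induces a map $\nu^*T_S\to\cL|_{\tX}$ which kills the image of $T_{\tX}$. Let $\kappa$ be its adjoint. As $\nu$ is finite, the fiber of $\kappa$ at $s$ is the map $W/\CC s\to T^1_s$, which is surjective by Lemma \ref{general} ii). Now iii) follows from Nakayama's lemma and ii).

Finally, let $x_1,\dots,x_r$ be the singular points of $X_s$, and let $B_i$ be the miniversal base of the singularity at $x_i$. The family $\{\sigma=0\}$ is classified near these points by a map of analytic germs
\begin{equation}\label{classify}
(S,s)\longrightarrow B_1\times\dots\times B_r.
\end{equation}
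Its differential is again $W/\CC s\to T^1_s$, so it is a submersion. Nearby divisors can be singular only near the $x_i$, so $\Delta$ is the preimage of the union of the discriminants. By Theorem \ref{arnold} b), the germ $(S,\Delta,s)$ is isomorphic to the germ at $0$ of $V/G$ with its branch divisor, where
$$G=\prod G_i,\qquad V=\bigoplus\mathfrak h_i\oplus\CC^{n+1-\mu(s)}.$$
Let $\delta$ be a local equation of $\Delta$, and let $b$ be the equation of the branch divisor in $V/G\simeq\CC^{n+1}$. The isomorphism is a solution of $b(y_0,\dots,y_n)=u\delta$, with $y_0,\dots,y_n$ local coordinates at $s$ and $u$ a unit. Artin approximation \cite{Art} gives a solution on an \'etale neighborhood which agrees with this one modulo $\mathfrak m_s^2$. This proves iv).
\end{proof}

\section{Construction of the orbifold}\label{orbifold}

We glue the local quotient stacks by the usual normalization argument (compare \cite{Vis,GS}).

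\begin{proposition}\label{stack}
There is a smooth proper Deligne--Mumford stack $\cY$ with coarse moduli map $\pi:\cY\to S$, such that $S$ is covered by charts $U$ as in Proposition \ref{disc} iv) with
$$\cY\times_SU\simeq[\tU/G],\qquad \tU=U\times_{V/G}V.$$
\end{proposition}

\begin{proof}
Choose finitely many affine charts covering $S$, and let $Z$ be the disjoint union of the smooth schemes $\tU$. The map $Z\to S$ is flat, quasi-finite and \'etale over $S\setminus\Delta$. It has ramification index $2$ along every prime divisor over $\Delta$. The scheme $Z\times_SZ$ is flat and generically \'etale over $Z$, so it is reduced and each of its components dominates $S$. Let $Z_1$ be its normalization.

By Abhyankar's lemma, both projections $Z_1\to Z$ are \'etale in codimension one. By purity of the branch locus, they are \'etale. In particular $Z_1\times_ZZ_1$ is normal, and its components dominate $S$. The groupoid structure of $Z\times_SZ\rightrightarrows Z$ thus lifts uniquely to $Z_1\rightrightarrows Z$. Let $\cY$ be the quotient stack of this \'etale groupoid.

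For each chart, the map $\tU\to\cY\times_SU$ is \'etale. It is surjective, because any two points of $Z$ over the same point of $S$ are related by a point of $Z_1$. The induced groupoid on $\tU$ is the normalization of $\tU\times_U\tU$, which is $G\times\tU$. So $\cY\times_SU\simeq[\tU/G]$. Since $\tU/G=U$, the map $\pi$ is proper and is a coarse moduli map.
\end{proof}

The functor $\pi_*$ takes $G$-invariants in each chart, so it is exact and $\pi_*\cO_\cY=\cO_S$. Let $\cD\subset\cY$ be the reduced preimage of $\Delta$. In a chart it is the preimage of the union of the reflection hyperplanes. We use the following properties of the basic invariants $f_0,\dots,f_n$ of $G$ (see \cite{Sol}).
\begin{enumerate}[a)]
\item The Jacobian determinant of $f_0,\dots,f_n$ is a reduced equation of the union of the reflection hyperplanes. Here we use that all reflections in $G$ have order two.
\item (Solomon's theorem in degree one.) The module of $G$-invariant polynomial $1$-forms on $V$ is freely generated over $\CC[V]^G$ by $df_0,\dots,df_n$.
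\end{enumerate}
By a), the determinant of $d\pi$ cuts out $\cD$. By b), pullback of forms is an isomorphism
\begin{equation}\label{solomon}
\Omega_S\overset{\sim}{\longrightarrow}\pi_*\Omega_\cY.
\end{equation}

\section{Construction of the functor}\label{functor}

Define a coherent sheaf $Q$ on $\cY$ by the exact sequence
\begin{equation}\label{defQ}
0\longrightarrow T_\cY\overset{d\pi}{\longrightarrow}\pi^*T_S\longrightarrow Q\longrightarrow0.
\end{equation}
It is annihilated by $\det d\pi$, so it is an $\cO_\cD$-module. It has projective dimension one on $\cY$, so it has no associated points of codimension two or more. Thus $Q$ is torsion free on $\cD$. Over a general point of $\Delta$, the map $\pi$ is given in suitable coordinates by $(z,y)\mapsto(t,y)=(z^2,y)$. There $Q=\cO_\cD\cdot\partial_t$ is the pullback to $\cD$ of the normal bundle of $\Delta$.

Put $\cA=\nu_*\cO_{\tX}$.

\begin{lemma}\label{end}
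The algebra $\pi^*\cA$ acts on $Q$, and the induced map $\cA\to\pi_*\sEnd(Q)$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $Q'$ be the quotient of $(\pi^*N)|_\cD$ by its $\cO_\cD$-torsion. The surjection $\kappa$ makes $Q'$ a quotient of $(\pi^*T_S)|_\cD$. Both $Q$ and $Q'$ are torsion free quotients of this bundle. They agree at the generic points of $\cD$, by Proposition \ref{disc} iii) and the local description above. Hence $Q=Q'$. The algebra $\cA$ acts on $N$, so $\pi^*\cA$ acts on $Q'$.

The sheaf $\pi_*\sEnd(Q)$ is a coherent $\cO_\Delta$-algebra, and it is torsion free because $Q$ is. At a general point of $\Delta$ it equals $\pi_*\cO_\cD=\cO_\Delta$. So it is a subalgebra of the function field of $\Delta$ which is integral over $\cO_\Delta$. By Proposition \ref{disc} ii), it is contained in $\cA$. The composite $\cA\to\pi_*\sEnd(Q)\subset\cA$ is generically the identity, hence is the identity.
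\end{proof}

\begin{lemma}\label{ext}
We have $\pi_*\sExt^i(Q,Q)=0$ for all $i>0$.
\end{lemma}

\begin{proof}
Only $i=1$ needs an argument, since $Q$ has projective dimension one. For the same reason $\sExt^2(Q,T_\cY)=0$, so \eqref{defQ} gives a surjection
$$\sExt^1(Q,\cO_\cY)\otimes\pi^*T_S=\sExt^1(Q,\pi^*T_S)\longrightarrow\sExt^1(Q,Q).$$
Dualizing \eqref{defQ}, we get $\sExt^1(Q,\cO_\cY)=\coker(\pi^*\Omega_S\to\Omega_\cY)$. The pushforward of this sheaf vanishes, by \eqref{solomon} and the exactness of $\pi_*$. The lemma now follows from the projection formula.
\end{proof}

Consider the projections
$$p:\tX\times_S\cY\to\cY,\qquad q:\tX\times_S\cY\to\tX.$$
The map $p$ is finite, and $p_*\cO=\pi^*\cA$. By Lemma \ref{end}, we have $Q=p_*\tQ$ for a coherent sheaf $\tQ$ on $\tX\times_S\cY$. Define
$$\Phi:D^b(\tX)\to D^b(\cY),\qquad\Phi(F)=p_*(Lq^*F\otimes^L\tQ).$$
The result is bounded, since $F$ is perfect.

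\begin{proposition}\label{ff}
The functor $\Phi$ is fully faithful.
\end{proposition}

\begin{proof}
The right adjoint of $\Phi$ is $\Phi^!(E)=Rq_*\RHom(\tQ,p^!E)$. Duality for the finite map $p$ gives
$$\nu_*\Phi^!(E)\simeq\pi_*\RHom(Q,E).$$
We have $\Phi(\cO_{\tX})=Q$. Applying $\nu_*$ to the unit $\cO_{\tX}\to\Phi^!\Phi(\cO_{\tX})$ gives the action map $\cA\to\pi_*\RHom(Q,Q)$. This is an isomorphism by Lemmas \ref{end} and \ref{ext}. As $\nu$ is finite, the unit is an isomorphism on $\cO_{\tX}$.

Both $\Phi$ and $\Phi^!$ commute with restriction to open subsets of $S$. If $U\subset S$ is affine, then $\nu^{-1}(U)$ is smooth and affine, so its structure sheaf generates $D^b(\nu^{-1}(U))$ as a thick subcategory. Hence the unit $F\to\Phi^!\Phi(F)$ is an isomorphism over $U$ for every $F$. Since $U$ is arbitrary, $\Phi$ is fully faithful.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{proofA}

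\begin{proof}[Proof of Theorem \ref{A}]
For $n=0$ take $\cY=\PP^1$. Otherwise let $\cY$ be the stack of Proposition \ref{stack}. Its coarse moduli space is $S\simeq\PP^{n+1}$, and $\pi$ is an isomorphism over $S\setminus\Delta$. Since $\rho$ is a birational morphism of smooth projective varieties, $R\rho_*\cO_{\tX}=\cO_X$ and $L\rho^*$ is fully faithful. By Proposition \ref{ff}, so is
$$\Phi\circ L\rho^*:D^b(X)\to D^b(\cY).$$
This is the Fourier--Mukai functor with kernel $K=R(\rho\times\id)_*\tQ$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hilb}]
Let $\cY$ and $K$ be as above for the surface $X$. The kernel $K^{\boxtimes d}$ defines a functor $D^b(X^d)\to D^b(\cY^d)$. It is fully faithful by the K\"unneth formula, because external products generate $D^b(X^d)$. The kernel is equivariant for the symmetric group $\mathfrak S_d$, and morphisms of equivariant complexes are the invariant morphisms of the underlying complexes. So we obtain a fully faithful functor
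$$D^b([X^d/\mathfrak S_d])\to D^b([\cY^d/\mathfrak S_d]).$$
The source is equivalent to $D^b(\Hilb^dX)$ by \cite{BKR,Hai}. The coarse moduli space of $[\cY^d/\mathfrak S_d]$ is $\Sym^d\PP^3$. This is a Fano variety, since the quotient map from $(\PP^3)^d$ is \'etale in codimension one.
\end{proof}

\subsection{Examples}
If $X$ is a curve, then $\Delta\subset\PP^2$ is the dual of a general plane model of $X$. The stabilizers of $\cY$ are $\mathbb Z/2$ at the smooth points of $\Delta$, $(\mathbb Z/2)^2$ at the nodes, and $\mathfrak S_3$ at the cusps.

If $X$ is a K3 surface of any Picard number and $L^2=2g-2$, then the degree of $\Delta\subset\PP^3$ is the second Chern number $6g+18$ of the bundle of $1$-jets of $L$. Here $K_\cY=\pi^*(K_S+\frac12\Delta)$ has degree $3g+5$. So the stack $\cY$ is far from having ample anticanonical class, although its coarse moduli space is $\PP^3$.

\section{Hosts in families}\label{families}

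\begin{proof}[Proof of Theorem \ref{B} i)]
Let $L_R$ be a high power of an ample line bundle on $X_R$, so that its restriction $L$ satisfies \eqref{jets} and has no higher cohomology. Choose $W$ as in Section \ref{systems} and lift a basis of $W$ to sections of $L_R$. The equations defining $\tX$ then define a flat deformation $\tX_R$, with maps $\rho_R:\tX_R\to X_R$ and $\nu_R:\tX_R\to S_R=\PP^{n+1}_R$.

We claim that $\nu_R$ is a trivial deformation of $\nu$ over each affine open subset of $S$. By versality, the map \eqref{classify} extends to the completion of $S_R$ at $s$. Over this completion, $\tX_R$ is the pullback of the union of the critical loci of the miniversal families. Since \eqref{classify} is a submersion, the pullbacks of coordinates on $\prod B_i$ extend to a system of coordinates on $S_R$ over $R$. In these coordinates $\nu_R$ is constant. So $\nu_R$ is trivial after completion at every point of $S$.

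Let $\Theta\subset T_S$ be the sheaf of vector fields that lift to $\tX$. Such a lift is unique, and the automorphisms of the trivial deformation of $\nu$ form the sheaf of groups $\exp(\Theta\otimes\mathfrak m_R)$. Let $J\subset R$ be an ideal of length one, and suppose that $\nu_R$ is trivial modulo $J$ over an affine open set $U$. The obstruction to extending a trivialization to $R$ is a section over $U$ of the coherent sheaf
$$\coker\big(T_S\oplus\nu_*T_{\tX}\to\nu_*\nu^*T_S\big)\otimes J.$$
Automorphisms of the trivial deformation lift from $R/J$ to $R$, so this section does not depend on the trivialization. The same holds after completion. The section thus vanishes in every completion, so it is zero. The claim follows by induction on the length of $R$.

Hence $\nu_R$ is glued from trivial deformations by a cocycle in $\exp(\Theta\otimes\mathfrak m_R)$. A section of $\Theta$ is tangent to $\Delta$. Its image in $Q$ vanishes at the generic points of $\cD$, hence everywhere. By \eqref{defQ} it lifts uniquely to a vector field on $\cY$. The Lie derivative then gives an action of $\Theta$ on $Q$. This action is compatible with the action of $\cA$, as can be checked at the generic points of $\cD$. So the same cocycle glues the trivial deformations of $\cY$ and $\tQ$ into a deformation $\cY_R$ and an $R$-flat sheaf $\tQ_R$ on $\tX_R\times_R\cY_R$. The complex $R(\rho_R\times\id)_*\tQ_R$ is perfect and restricts to $K$.
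\end{proof}

For the second part we show that a visitor inherits extensions from its host.

\begin{proposition}\label{lifting}
Let $X$ be a smooth projective variety with $H^0(X,\wedge^2T_X)=0$. Let $R'\to R$ be a surjection of local Artin $\CC$-algebras with kernel $J$ of length one. Let $(Y_R,K_R)$ be a host of a deformation $X_R$. If $Y_R$ extends to a deformation over $R'$, then so does $X_R$.
\end{proposition}

\begin{proof}
Fix an extension $Y_{R'}$. Let $K$ be the restriction of $K_R$ to $X\times Y$, and let $\Psi$ be its Fourier--Mukai functor. For an affine open set $U\subset X$, the functor
$$\id\boxtimes\Psi:D^b(U\times X)\to D^b(U\times Y)$$
is fully faithful by the K\"unneth formula. It sends the structure sheaf $\cO_\Gamma$ of the graph of $U\subset X$ to $K_U=K|_{U\times Y}$. The normal bundle of $\Gamma$ is $T_X|_U$. We obtain isomorphisms, compatible with shrinking $U$,
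\begin{equation}\label{extK}
\Ext^i(K_U,K_U)\simeq\Ext^i(\cO_\Gamma,\cO_\Gamma)\simeq H^0(U,\wedge^iT_X).
\end{equation}
Pulling back along the first order automorphism of $U$ given by a vector field defines the Kodaira--Spencer map $H^0(U,T_X)\to\Ext^1(K_U,K_U)$. It is bijective. Indeed, the corresponding map for $\cO_\Gamma$ is bijective, and $\id\boxtimes\Psi$ commutes with base change in $U$.

Let $U_R\subset X_R$ be the open subscheme on $U$, and let $U'$ be a flat extension of $U_R$ over $R'$. Such an extension exists, and the isomorphisms between any two of them form a torsor under $H^0(U,T_X)\otimes J$. We use the deformation theory of complexes \cite{Lie,Low}, noting that the negative Ext groups in \eqref{extK} vanish. The obstruction to extending $K_R|_{U_R\times_RY_R}$ to $U'\times_{R'}Y_{R'}$ is a functorial class in $\Ext^2(K_U,K_U)\otimes J$. When it vanishes, the isomorphism classes of extensions form a torsor under $\Ext^1(K_U,K_U)\otimes J$.

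Cover $X$ by affine open sets $U_a$ and choose extensions $U'_a$. These are isomorphic on the affine overlaps $U_{ab}$, so the obstruction classes agree there. By \eqref{extK}, they glue to an element of $H^0(X,\wedge^2T_X)\otimes J=0$. We may therefore choose an extension $K'_a$ of $K_R$ on each $U'_a\times_{R'}Y_{R'}$.

Changing an isomorphism of extensions $\varphi:U'_a|_{U_{ab}}\to U'_b|_{U_{ab}}$ by a vector field changes $\varphi^*K'_b$ by its Kodaira--Spencer class. Since the Kodaira--Spencer map is bijective, there is exactly one $\varphi_{ab}$ such that $\varphi_{ab}^*K'_b\simeq K'_a$ as extensions of $K_R$. The same uniqueness on triple overlaps gives $\varphi_{bc}\circ\varphi_{ab}=\varphi_{ac}$. So the $U'_a$ glue to an extension of $X_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} ii)]
By \cite[Theorem~1.1]{Vak}, every singularity type of finite type over $\mathbb Z$ occurs, up to smooth morphisms, on the versal deformation space of a smooth surface with very ample canonical bundle. Let $X$ be such a complex surface for the singularity $t^2=0$. Having a tangent vector that does not extend to second order is invariant under smooth morphisms. So $X$ has a deformation $X_R$ over $R=\CC[\epsilon]/(\epsilon^2)$ which does not extend to $\CC[\epsilon]/(\epsilon^3)$. Moreover $H^0(X,\wedge^2T_X)=H^0(X,\omega_X^{-1})=0$.

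By Proposition \ref{lifting}, the closed fiber $Y$ of any host of $X_R$ has obstructed deformations. Weak Fano manifolds are unobstructed by Sano's theorem \cite{San}. If $Y$ is a Fano manifold or a strict Fano orbifold of dimension $m$, then
\begin{equation}\label{nakano}
H^i(Y,T_Y)=H^i(Y,\Omega_Y^{m-1}\otimes\omega_Y^{-1})=0\qquad\text{for }i\geq2.
\end{equation}
This is the Akizuki--Nakano vanishing theorem, whose proof by harmonic forms is valid on orbifolds (see \cite{Bai}). So $Y$ is unobstructed in these cases as well.
\end{proof}

\section{An obstruction to the sequence of flips}\label{flips}

A standard flip $M\dashrightarrow M'$ replaces a possibly twisted $\PP^k$-bundle $P\subset M$ by a $\PP^\ell$-bundle $P'\subset M'$ over the same base, and $\Bl_PM=\Bl_{P'}M'$. The normal bundles of $P$ and $P'$ restrict to sums of copies of $\cO(-1)$ on the fibers. The flip is small when $k,\ell\geq1$.

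Let $f:\widetilde M\to M$ be the blow-up of a compact complex manifold along a submanifold $P$ of codimension at least two. The cokernel of $T_{\widetilde M}\to f^*T_M$ is the universal quotient bundle on the exceptional divisor \cite[Lemma~15.4]{Ful}. Its derived pushforward to $P$ is $\mathcal N_{P/M}$. This gives a long exact sequence
\begin{equation}\label{les}
\cdots\to H^i(\widetilde M,T_{\widetilde M})\to H^i(M,T_M)\to H^i(P,\mathcal N_{P/M})\to H^{i+1}(\widetilde M,T_{\widetilde M})\to\cdots
\end{equation}

\begin{lemma}\label{flipinv}
If $M\dashrightarrow M'$ is a small standard flip, then $H^i(M,T_M)\simeq H^i(M',T_{M'})$ for all $i$.
\end{lemma}

\begin{proof}
Since $k,\ell\geq1$, the line bundle $\cO(-1)$ has no cohomology on the fibers of $P$ or of $P'$. So neither normal bundle has any cohomology. Apply \eqref{les} to both blow-ups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
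Write $\mathcal N$ for the normal bundle of $X$ in $\PP^N$. We first show that $H^i(X,\mathcal N)=0$ for $i\geq1$. This is clear if $X$ has codimension at most one. Otherwise, \eqref{les} and the vanishing of the higher cohomology of $T_{\PP^N}$ give
$$H^i(X,\mathcal N)\simeq H^{i+1}(M_1,T_{M_1})\qquad\text{for }i\geq1.$$
The right hand side vanishes by Lemma \ref{flipinv} and \eqref{nakano}.

The normal bundle sequence now gives $H^i(X,T_X)\simeq H^i(X,T_{\PP^N}|_X)$ for $i\geq2$. By Kodaira vanishing, $\cO_X(1)=\omega_X\otimes\Lambda$ has no higher cohomology. The Euler sequence then gives $H^i(X,T_{\PP^N}|_X)\simeq H^{i+1}(X,\cO_X)$ for $i\geq1$. This proves the first statement.

Taking $i=n=\dim X\geq2$, we get $H^n(X,T_X)=0$. By Serre duality, this means that $H^0(X,\Omega_X\otimes\omega_X)=0$. This fails for an abelian variety. It also fails for a hypersurface of degree $d\geq n+4$ in $\PP^{n+1}$, because there $\Omega_X\otimes\omega_X=\Omega_X(d-n-2)$ is globally generated.
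\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Ara} A.~Aravena, \emph{Fano visitor problem for K3 surfaces}, arXiv preprint, 2024.
\bibitem{Arn} V.~I.~Arnold, \emph{Normal forms for functions near degenerate critical points, the Weyl groups of $A_k$, $D_k$, $E_k$ and Lagrangian singularities}, Funct. Anal. Appl. 6 (1972).
\bibitem{AGV} V.~I.~Arnold, S.~M.~Gusein-Zade, A.~N.~Varchenko, \emph{Singularities of differentiable maps, Vol.~I}, Birkh\"auser, 1985.
\bibitem{Art} M.~Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969).
\bibitem{Bai} W.~L.~Baily, \emph{On the imbedding of V-manifolds in projective space}, Amer. J. Math. 79 (1957).
\bibitem{BOR} P.~Belmans, S.~Okawa, A.~T.~Ricolfi, \emph{Moduli spaces of semiorthogonal decompositions in families}, arXiv:2002.03303.
\bibitem{BBF} M.~Bernardara, M.~Bolognesi, D.~Faenzi, \emph{Homological projective duality for determinantal varieties}, Adv. Math. 296 (2016).
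\bibitem{BKR} T.~Bridgeland, A.~King, M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001).
\bibitem{Bri} E.~Brieskorn, \emph{Singular elements of semi-simple algebraic groups}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 2.
\bibitem{BFI} R.-O.~Buchweitz, E.~Faber, C.~Ingalls, \emph{A McKay correspondence for reflection groups}, arXiv:1709.04218.
\bibitem{FK} A.~Fonarev, A.~Kuznetsov, \emph{Derived categories of curves as components of Fano manifolds}, arXiv:1612.02241.
\bibitem{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem{GS} A.~Geraschenko, M.~Satriano, \emph{A ``bottom up'' characterization of smooth Deligne--Mumford stacks}, Int. Math. Res. Not. (2017).
\bibitem{Hai} M.~Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. 14 (2001).
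\bibitem{IU} A.~Ishii, K.~Ueda, \emph{The special McKay correspondence and exceptional collections}, Tohoku Math. J. 67 (2015).
\bibitem{KKLL} Y.-H.~Kiem, I.-K.~Kim, H.~Lee, K.-S.~Lee, \emph{All complete intersection varieties are Fano visitors}, Adv. Math. 311 (2017).
\bibitem{KL} Y.-H.~Kiem, K.-S.~Lee, \emph{Fano visitors, Fano dimension and orbifold Fano hosts}, arXiv:1504.07810.
\bibitem{Kuz} A.~Kuznetsov, \emph{Embedding derived categories of Enriques surfaces into derived categories of Fano varieties}, arXiv:1802.03762.
\bibitem{Lie} M.~Lieblich, \emph{Moduli of complexes on a proper morphism}, J. Algebraic Geom. 15 (2006).
\bibitem{Low} W.~Lowen, \emph{Obstruction theory for objects in abelian and derived categories}, Comm. Algebra 33 (2005).
\bibitem{Nar} M.~S.~Narasimhan, \emph{Derived categories of moduli spaces of vector bundles on curves}, J. Geom. Phys. 122 (2017).
\bibitem{PV} A.~Polishchuk, M.~Van den Bergh, \emph{Semiorthogonal decompositions of the categories of equivariant coherent sheaves for some reflection groups}, arXiv:1503.04160.
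\bibitem{San} T.~Sano, \emph{Unobstructedness of deformations of weak Fano manifolds}, Int. Math. Res. Not. (2014).
\bibitem{Sol} L.~Solomon, \emph{Invariants of finite reflection groups}, Nagoya Math. J. 22 (1963).
\bibitem{TT} J.~Tevelev, S.~Torres, \emph{The BGMN conjecture via stable pairs}, Duke Math. J. 173 (2024).
\bibitem{Tha} M.~Thaddeus, \emph{Stable pairs, linear systems and the Verlinde formula}, Invent. Math. 117 (1994).
\bibitem{Toda} Y.~Toda, \emph{Deformations and Fourier--Mukai transforms}, J. Differential Geom. 81 (2009).
\bibitem{Vak} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006).
\bibitem{Vis} A.~Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. 97 (1989).
\end{thebibliography}
\end{document}
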